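\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\let\mathcal\mathscr

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Divisors of exponential degrees]{Singularities of divisors of exponential degrees on general abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

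\begin{abstract}
Jiang and Liu proved that divisors of degree $d<g$ on a general polarized abelian variety of dimension $g$ have mild singularities. We show that, for $g$ large, the optimal bound is $d<2^{g-1}$. Log canonicity of boundaries holds for every polarization type up to degree $(e-\epsilon)^g$, and the constant $e$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
Let $(A,L)$ be a complex polarized abelian variety of dimension $g$ and type $l=(l_1,\ldots,l_g)$, where $l_1|l_2|\cdots|l_g$. Its degree is $d=h^0(L)=l_1\cdots l_g$. We ask how large $d$ can be before an effective $\mathbb Q$-divisor $D\equiv L$ acquires bad singularities. We call $D$ a boundary if its coefficients are at most $1$. A property holds for a general $(A,L)$ if it holds on a dense Zariski open subset of the moduli space $\cA_{g,l}$.

The following results are known.
\begin{itemize}
\item When $d=1$, the pair $(A,D)$ is log canonical, it is Kawamata log terminal (klt) if $\lfloor D\rfloor=0$, and irreducible theta divisors are normal with rational singularities. This is the work of Koll\'ar \cite{Kol1}, Ein--Lazarsfeld \cite{EL} and Hacon \cite{H1}.
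\item Debarre and Hacon \cite{DH} treated $d=2$, as well as simple abelian varieties with $g>(d+1)^2/4$. Pareschi \cite{P} proved their conjecture that $g>d$ suffices when $A$ is simple.
\item Jiang and Liu \cite[Theorem 1.1]{JL} showed that, in this range, bad singularities force the existence of an abelian subvariety of bounded degree. Hence, on a general $(A,L)$, boundaries are log canonical if $d\leq g$, and Pareschi's conclusion holds if $d<g$.
\end{itemize}

We replace the linear bounds for general abelian varieties by exponential bounds, for all polarization types. Throughout, $e=2.718\ldots$ is Euler's number.

\begin{theo}\label{main}
For every $0<\epsilon<1$ there is an integer $g_0$ with the following property. Let $l$ be a type of dimension $g\geq g_0$ and degree $d\leq(e-\epsilon)^g$, and let $(A,L)$ be general of type $l$.
\begin{itemize}
\item[(A)] The pair $(A,D)$ is log canonical for every boundary $D\equiv L$.
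\item[(B)] If $l_2=1$ and $D\equiv L$ is an effective $\mathbb Q$-divisor, then either $(A,D)$ is klt, or $D$ is a prime divisor which is normal with rational singularities. If $l_2>1$, then $|L|$ has a non-normal member.
\end{itemize}
\end{theo}

The theorem is false with any larger constant in place of $e$ (Remark \ref{sharp}). Since $l_2>1$ implies $d\geq2^{g-1}$, we also get the exact bound in terms of the degree alone.

\begin{coro}\label{exact}
Let $g$ be sufficiently large and let $(A,L)$ be general of any type with $d<2^{g-1}$. Then every member of $|L|$ is prime and normal with rational singularities, and $(A,D)$ is klt for every effective $D\equiv L$ with $\lfloor D\rfloor=0$. For the type $(1,2,\ldots,2)$, of degree $2^{g-1}$, a general $(A,L)$ has a non-normal prime divisor in $|L|$.
\end{coro}

The constant $g_0$ coming from the proof is very large, and we do not know whether Corollary \ref{exact} holds in every dimension. Unlike \cite{JL}, we do not describe the exceptional locus by abelian subvarieties. No such description exists in the range of Theorem \ref{main} (Remark \ref{hyperelliptic}).

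The proof studies a minimal log canonical center. Subvarieties of intermediate dimension of a very general abelian variety have superexponential degree (Section \ref{degrees}). We use this to bound the codimension of the center independently of $g$ (Section \ref{large}). The remaining centers are controlled by an inequality between their class and their canonical divisor (Section \ref{hilbert}), together with the integrality of their Chern character.

\section{Multiplier ideals, minimal centers, and arcs}
We refer to \cite[Chapter 9]{Laz} for multiplier ideals, Nadel vanishing and the restriction theorems. The mixed multiplier ideal of an effective $\mathbb Q$-divisor $D$ and an ideal $\fb$ with exponent $c$ is written $\cJ(D\cdot\fb^c)$.

\subsection{Minimal centers}
The next statement combines Kawamata's subadjunction theorem \cite{Kaw} with tie-breaking \cite[Proposition 8.7.1]{Kol2}.

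\begin{theo}\label{center}
Let $D\equiv cL$ be effective with $(A,D)$ log canonical, and let $Z$ be a minimal log canonical center, of dimension $n$. Then $Z$ is normal with rational singularities, and $K_Z\cdot L^{n-1}\leq c\,L^n\cdot Z$ if $n\geq1$. For each $\eta>0$ there is an effective $\mathbb Q$-divisor $D'\equiv c'L$ with $c'<c+\eta$ and $\cJ(D')=\cI_Z$.
\end{theo}

\subsection{Arcs}
Let $X$ be a smooth variety. By a \emph{cylinder} $\cC$ we mean the inverse image, in the arc space of $X$, of an irreducible closed subset of some jet scheme $J_N(X)$. Its codimension is that of this subset, and $\ord_{\cC}$ is the minimal order of vanishing along its arcs. We use two facts from \cite{ELM}.

First, let $E$ be a prime divisor over $X$, with log discrepancy $a_E$ with respect to $(X,0)$, and let $q\geq1$ be an integer. There is a cylinder $\cC$ with
\begin{equation}\label{divisorial}
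\ord_{\cC}=q\ord_E,\qquad \codim\cC=qa_E.
\end{equation}
It is closed and stable under rescaling the parameter, so it contains the constant arcs at the points of the center of $E$.

Second, every cylinder satisfies
\begin{equation}\label{order}
\ord_{\cC}\cJ(D\cdot\fb^c)\geq\ord_{\cC}D+c\ord_{\cC}\fb-\codim\cC .
\end{equation}
Indeed, if the generic arc of $\cC$ has contact orders $\nu_i$ with the divisors $E_i$ of a log resolution, then $\codim\cC\geq\sum\nu_ia_{E_i}$, and (\ref{order}) follows from the definition of the multiplier ideal. In particular $\lct(\fb)\ord_{\cC}\fb\leq\codim\cC$.

We also need the inequality of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. For a proper ideal $\fa$ of finite colength in $R=\mathbb C[[x_1,\ldots,x_h]]$,
\begin{equation}\label{colength}
\dim R/\fa\geq\frac{h^h}{h!\,\lct(\fa)^h}.
\end{equation}

\section{Generic vanishing and Hilbert polynomials}\label{hilbert}
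A coherent sheaf $\cF$ on $A$ is IT$^0$ if $H^i(\cF\otimes P)=0$ for all $i>0$ and all $P\in\Pic^0(A)$. This property is preserved by pull-back under isogenies, and by tensor product with nef line bundles \cite[Proposition 3.1]{PP}.

For a subscheme $Y\subset A$ of dimension $n$ and codimension $k$, define $z(Y)$ by
$$\frac{L^n\cdot Y}{n!}=z(Y)\binom gk d.$$
If the class of $Y$ is proportional to $L^k$, it equals $z(Y)L^k/k!$.

\begin{lemm}\label{growth}
Let $X\subset A$ be a subscheme of dimension $n$ and codimension $k$ such that $L^T\otimes\cI_X$ is IT$^0$, where $T\geq1$. Then
$$\chi(X,L^{T+y})=\sum_{i=0}^nf_iy^i\qquad\text{with}\qquad0\leq f_i\leq\binom giT^{g-i}d.$$
In particular $z(X)\leq T^k$.
\end{lemm}

\begin{proof}
Let $\cF$ be IT$^0$ and put $p(y)=\chi(\cF\otimes L^y)$. For general $H\in|L^3|$, the cokernel of $\cF\hookrightarrow\cF(H)$ is IT$^0$, with polynomial $p(y+3)-p(y)$. Hence all iterated differences of $p$ with step $3$ are non-negative at $0$. The pull-back of $\cF$ under multiplication by $N$ has polynomial $N^{2g}p(y/N^2)$, so the same holds with step $3/N^2$. Letting $N\to\infty$, we see that $p$ has non-negative coefficients.

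Apply this to the IT$^0$ sheaves $L^T\otimes\cI_X$ and $L^T|_X$. Their polynomials add up to $d(T+y)^g$.
\end{proof}

For a normal subvariety $Z$ of dimension $n\geq1$ we put
$$\kappa(Z)=\frac{K_Z\cdot L^{n-1}}{L^n\cdot Z}.$$
By Riemann--Roch,
\begin{equation}\label{RR}
\chi(Z,L^x)=\frac{L^n\cdot Z}{n!}\Big(x^n-\frac{n\kappa(Z)}2x^{n-1}+\cdots\Big).
\end{equation}
The proof of the next inequality is modelled on Stanley's proof of the upper bound theorem \cite{S}, and uses a squarefree module in the sense of Yanagawa \cite{Y}.

\begin{prop}\label{upper}
Assume that $A$ is isogenous to a product of elliptic curves. Let $Z$ be a subvariety with rational singularities, of dimension $n\geq1$ and codimension $k\geq1$, such that $L^2\otimes\cI_Z$ is IT$^0$. Then
\begin{equation}\label{UB}
2z(Z)^{1/k}\leq\frac{k+1}k\Big(\kappa(Z)+\frac{2k}n\Big).
\end{equation}
\end{prop}

\begin{proof}
Pulling back by an isogeny changes neither $z$ nor $\kappa$, although $Z$ may become a disjoint union of varieties. By Poincar\'e reducibility we may thus assume that $A=E_1\times\cdots\times E_g$ and $L^2\equiv H_1+\cdots+H_g$, where $H_i$ is the pull-back of a general reduced divisor on $E_i$.

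For $\sigma\subset\{1,\ldots,g\}$, the intersection $A_\sigma=\bigcap_{i\in\sigma}H_i$ is a disjoint union of general fibers of $p_\sigma:A\to\prod_{i\in\sigma}E_i$. So $Z_\sigma=Z\cap A_\sigma$ is either empty, or of pure dimension $n-|\sigma|$ with rational singularities. Fix a general $P\in\Pic^0(A)$ and put
$$M=\cO_A(H_1+\cdots+H_g)\otimes P,\qquad V_\sigma=H^0(Z_\sigma,M).$$

The sheaf $M\otimes\cI_Z$ stays IT$^0$ after twisting by pull-backs of ample line bundles under $p_\sigma$. Therefore $R^ip_{\sigma*}(M\otimes\cI_Z)=0$ for $i>0$. By base change over the locus where $Z$ is flat, $H^i(Z_\sigma,M)=0$ for $i>0$ and $H^0(A_\sigma,M)\to V_\sigma$ is surjective. Moreover $H^0(A,M)\to H^0(A_\sigma,M)$ is bijective by the K\"unneth formula, as $P$ is non-trivial on each $E_i$.

The complex $\cO_{Z_\sigma}\to\bigoplus_{i\notin\sigma}\cO_{Z_{\sigma\cup\{i\}}}\to\cdots$ resolves $\cO_{Z_\sigma}(-\sum_{i\notin\sigma}H_i)$. Its twist by $M$ resolves $P|_{Z_\sigma}$, because $\cO_A(H_i)$ is trivial on $A_\sigma$ for $i\in\sigma$. By generic vanishing \cite{GL,H2}, applied to a resolution of $Z_\sigma$, the line bundle $P|_{Z_\sigma}$ has cohomology only in degree $n-|\sigma|$. Hence the complex
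$$C_\sigma=\bigoplus_{\tau\supset\sigma}V_\tau,\qquad V_\tau\text{ placed in degree }|\tau|,$$
has cohomology only in degree $n$.

Let $R=\mathbb C[y_1,\ldots,y_g]$, with homogeneous maximal ideal $\fm$. The restriction maps make
$$V=\bigoplus_{a\in\mathbb N^g}V_{\mathrm{supp}(a)}\,y^a$$
a graded $R$-module, and it is a quotient of $H^0(A,M)\otimes R$. We compute its local cohomology as in Hochster's formula. Let $a\in\mathbb Z^g$ have negative entries on $\sigma$ and positive entries on $\sigma'$. The degree $a$ part of the localization of $V$ at $\prod_{i\in\tau}y_i$ is $V_{\tau\cup\sigma'}$ if $\tau\supset\sigma$, and is zero otherwise. So the \v Cech complex in degree $a$ is acyclic if $\sigma'\neq\emptyset$, and is $C_\sigma$ if $\sigma'=\emptyset$. Thus $H^i_{\fm}(V)=0$ for $i\neq n$, and $V$ is Cohen--Macaulay of dimension $n$.

Write its Hilbert series as $\sum h_is^i/(1-s)^n$. Then $h_i$ is the Hilbert function of the quotient of $V$ by $n$ general linear forms. This quotient is generated in degree $0$ by $h^0(M)=2^gd$ elements over a polynomial ring in $k$ variables, so
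\begin{equation}\label{hvector}
0\leq h_i\leq2^gd\binom{k-1+i}i.
\end{equation}
Since $H_i^2\equiv0$, we have $\chi(Z,M^x)=\sum_\sigma(x-1)^{|\sigma|}\dim V_\sigma$. This is the Hilbert series of $V$ at $s=(x-1)/x$, so $\chi(Z,L^{2x})=\sum h_ix^{n-i}(x-1)^i$. Comparing with (\ref{RR}), we get
$$\sum h_i=2^nz(Z)\binom gkd,\qquad\sum ih_i=\frac{n\kappa(Z)}4\sum h_i.$$

Write $|u|=\sum u_i$ for $u\in\mathbb R^k_{\geq0}$. Let $\eta$ be the function equal to $h_i\big/\big(2^gd\binom{k-1+i}i\big)$ on each cube $a+[0,1)^k$ with $a\in\mathbb N^k$ and $|a|=i$. Then $0\leq\eta\leq1$ by (\ref{hvector}), and
$$\int\eta=\frac{z(Z)}{2^k}\binom gk=:\frac{r^k}{k!},\qquad\int|u|\,\eta=\Big(\frac{n\kappa(Z)}4+\frac k2\Big)\frac{r^k}{k!}.$$
Among functions with values in $[0,1]$ and integral $r^k/k!$, the indicator function of $\{|u|\leq r\}$ minimizes $\int|u|\,\eta$. This gives $\frac k{k+1}r\leq\frac{n\kappa(Z)}4+\frac k2$. Finally $r\geq\frac n2z(Z)^{1/k}$, because $\binom gk\geq n^k/k!$.
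\end{proof}

\section{Degrees of subvarieties}\label{degrees}
On a very general $(A,L)$, every algebraic class of codimension $k$ is a rational multiple of $L^k$, by Mattuck's theorem \cite[Theorem 17.4.1]{BL}. In a symplectic basis one sees that
\begin{equation}\label{integral}
zL^k/k!\in H^{2k}(A,\mathbb Z)\quad\Longleftrightarrow\quad l_1\cdots l_k\,z\in\mathbb Z .
\end{equation}
For principal polarizations, restrictions on the algebraic multiples were found by Engel, de Gaay Fortman and Schreieder \cite{EGS}, and exponential lower bounds by Engel and Schreieder \cite{ES}. We need a superexponential bound, but only for effective cycles of intermediate dimension. We obtain it on a totally degenerate abelian variety. Its lattice is chosen by averaging, as in the work of Buser--Sarnak and Bauer on periods (see \cite{B}).

Let $\omega_i$ be the volume of the unit ball in $\mathbb R^i$. For $n,k\geq1$ put
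$$\beta(n,k)=2^{-n-2}\Big(\frac n{2\pi e}\Big)^{\frac{nk}{2(n+k)}}.$$

\begin{lemm}\label{lattice}
Let $g=n+k$. There is a positive definite quadratic form $Q:\mathbb Z^g\to\mathbb Q$, with shortest non-zero vector of length $\lambda$, such that every primitive sublattice $M$ of rank $k$ satisfies
$$\omega_n\Big(\frac\lambda2\Big)^n\frac{\covol M}{\covol\mathbb Z^g}\geq\beta(n,k).$$
\end{lemm}

\begin{proof}
We use Thunder's mean value formula \cite{T}. Averaged over lattices of covolume $1$ in $\mathbb R^g$, the number of primitive sublattices of rank $k$ and covolume at most $u$ is
$$\frac{u^g}g\binom gk\prod_{i=1}^k\frac{\omega_{n+i}\,\zeta(i)}{\omega_i\,\zeta(n+i)},\qquad\text{where }\zeta(1):=1 .$$
From $\omega_i/\omega_{i-1}\leq\sqrt{2\pi/i}$ we get $\omega_{n+i}/\omega_i\leq(2\pi e/n)^{n/2}$. Also $\prod_{i\geq2}\zeta(i)<3$. So the average is less than $\frac12$ for $u=\frac14(n/2\pi e)^{nk/2g}$. The same formula in rank $1$ gives an average less than $\frac12$ for covolume at most $\omega_g^{-1/g}$.

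Hence some lattice has $\lambda>\omega_g^{-1/g}$ and $\covol M>u$ for all $M$. Since $\omega_i^{1/i}$ decreases, it satisfies the required inequality strictly. The minimum over $M$ of the left-hand side is continuous in $Q$, so we can take $Q$ rational.
\end{proof}

\begin{prop}\label{degree}
Let $g=n+k$. There is a complex principally polarized abelian variety $(A_0,\Theta)$ of dimension $g$ on which every subvariety $Y$ of dimension $n$ satisfies $\Theta^n\cdot Y\geq n!\,\beta(n,k)$.
\end{prop}

\begin{proof}
Let $\mathbb K$ be the completion of the field of complex Puiseux series in $q$, with $\val q=1$. Its value group is $\mathbb Q$. As an abstract field it is isomorphic to $\mathbb C$, so it suffices to construct $A_0$ over $\mathbb K$.

Take $Q$ from Lemma \ref{lattice} and write $Q(m)=\langle m,m\rangle$. Let $X^m$, for $m\in\mathbb Z^g$, be the characters of $\mathbb G_m^g$. Let $\Gamma$ be the group of points $\gamma_a$, for $a\in\mathbb Z^g$, defined by $X^m(\gamma_a)=q^{2\langle a,m\rangle}$. By the Tate--Mumford construction \cite[Chapter 6]{FP}, the analytic quotient $A_0=\mathbb G_m^g/\Gamma$ is an abelian variety with a principal polarization $\Theta$. For integers $x\geq1$ and $a\in\mathbb Z^g$, the series
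$$\vartheta_a=\sum_{m\in a+x\mathbb Z^g}q^{Q(m)/x}X^m$$
are sections of $\cO(x\Theta)$.

Let $\widetilde Y$ be the inverse image of $Y$ in the Berkovich torus. By Gubler's theorem \cite{G}, its image under the valuation map to $\mathrm{Hom}(\mathbb Z^g,\mathbb R)$ is a locally finite union of rational polytopes of dimension $n$. Choose $y\in\widetilde Y$ whose image $u$ is a very general point of one of them. Then $M=\{m\in\mathbb Z^g\mid u(m)\in\mathbb Q\}$ is primitive of rank $k$.

Write $u=-2\langle p,\cdot\rangle$ with $p\in\mathbb R^g$. At $y$, the term $q^{Q(m)/x}X^m$ has valuation
$$Q(m)/x+u(m)=Q(m-xp)/x-xQ(p).$$
Let $B_x$ be the open ball with center $xp$ and radius $x\lambda/2$. A point $a\in B_x\cap\mathbb Z^g$ is the unique point of $a+x\mathbb Z^g$ closest to $xp$. Hence $\val\vartheta_a(y)\equiv u(a)$ modulo $\mathbb Q$. Choose one such $a$ in each coset of $M$ meeting $B_x$. The corresponding valuations are distinct modulo $\mathbb Q$, so the sections $\vartheta_a|_Y$ are linearly independent over $\mathbb K$.

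The orthogonal projection of $\mathbb Z^g$ to $M^\perp$ is a lattice of covolume $\covol\mathbb Z^g/\covol M$. Counting the cosets as $x\to\infty$, we find
$$h^0(Y,x\Theta)\geq(1-o(1))\,\omega_n\Big(\frac{x\lambda}2\Big)^n\frac{\covol M}{\covol\mathbb Z^g}.$$
The left-hand side is asymptotic to $x^n\,\Theta^n\cdot Y/n!$, and Lemma \ref{lattice} concludes the proof.
\end{proof}

We say that $(k,z)$, with $k\geq1$ and $z>0$, \emph{occurs in type $l$} if $zL^k/k!$ is the class of an effective cycle on every polarized abelian variety of type $l$. In that case
\begin{equation}\label{restrict}
(k,z)\text{ occurs in type }(l_1,\ldots,l_h)\text{ for all }k\leq h\leq g.
\end{equation}
To see this, take a product $A_1\times A_2$ with factors of types $(l_1,\ldots,l_h)$ and $(l_{h+1},\ldots,l_g)$, and restrict the cycle to a general translate of $A_1$.

\begin{coro}\label{gap}
Given $T\geq1$ and $0<\delta\leq\frac12$, there is an integer $j=j(T,\delta)\geq1$ with the following property. If $(k,z)$ occurs in a type of dimension $g$ and degree $d\leq3^g$, and $z\leq T^k$, then $k\leq j$ or $g-k\leq\delta g$.
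\end{coro}

\begin{proof}
Assume $g-k>\delta g$. Put $h=\min(g,2k)$ and $n=h-k$, so that $n\geq\delta h$ and $k\geq h/2$. Take $(A_0,\Theta)$ of dimension $h$ from Proposition \ref{degree}, and an isogeny $A_1\to A_0$ under which $\Theta$ pulls back to a polarization of type $(l_1,\ldots,l_h)$. Its degree is at most $d^{h/g}\leq3^h$. Pushing forward the cycle given by (\ref{restrict}), we obtain
$$\beta(n,k)\leq z\binom hk3^h\leq(6T)^h.$$
Thus $(n/2\pi e)^{nk/2h}\leq(24T)^h$. As $nk/2h\geq\delta h/4$, it follows that $\delta k\leq n\leq2\pi e(24T)^{4/\delta}$.
\end{proof}

We can now specify the open subset of $\cA_{g,l}$ on which we work.

\begin{lemm}\label{open}
Fix a type $l$ and an integer $T\geq2$. There is a dense Zariski open subset $U_T\subset\cA_{g,l}$ whose points $(A,L)$ have the following properties.
\begin{itemize}
\item[(1)] If $Y$ is a subvariety of codimension $k\geq1$ with $z(Y)\leq T^k$, then $[Y]=z(Y)L^k/k!$ and $(k,z(Y))$ occurs in type $l$.
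\item[(2)] If $Z$ is a subvariety with rational singularities, $0<\dim Z<g$, and $L^2\otimes\cI_Z$ is IT$^0$, then each $\ch_i(\cO_Z)$ is a multiple of $L^i$ and (\ref{UB}) holds.
\item[(3)] The Seshadri constant of $L$ is greater than $g/11$.
\end{itemize}
\end{lemm}

\begin{proof}
Take a polarized family over an irreducible variety $B$ mapping onto $\cA_{g,l}$. The cycles in (1) have bounded degree, so they lie in a relative Chow variety which is proper over $B$. The subvarieties in (2) have finitely many Hilbert polynomials by Lemma \ref{growth}, so they form a constructible subset of a relative Hilbert scheme of finite type. Write both parameter spaces as finite unions of irreducible varieties, closed ones in the first case. Remove from $B$ the closures of the images of those which do not dominate $B$.

Over the remaining open set, every $Y$ or $Z$ as above moves in an irreducible family dominating $B$. Such a family has a member on a very general fiber, which gives the assertions on cohomology classes. In case (1) the family surjects onto $B$, so $(k,z(Y))$ occurs in type $l$. In case (2) it has a member on a fiber isogenous to a product of elliptic curves, since such fibers are dense. The numbers $z$ and $\kappa$ are constant in the family by (\ref{RR}), so Proposition \ref{upper} gives (\ref{UB}).

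Condition (3) is Zariski open, by openness of ampleness on the blow-up of the origin. It is satisfied somewhere, because Bauer \cite{B} proved that the Seshadri constant of a very general $(A,L)$ of any type is at least $\frac14(2L^g)^{1/g}>g/4e$.
\end{proof}

\section{Non-klt loci of large codimension}\label{large}
Fix $0<\epsilon<1$. Choose an integer $t\geq4$, and then $0<\delta\leq\frac12$, such that
\begin{equation}\label{constants}
e(t-3)>(e-\epsilon)(t+3)x^\delta,\qquad\text{where }x=11(t^2+1).
\end{equation}
Put $T=t+2$ and $j=j(T,\delta)$. All these numbers depend only on $\epsilon$.

\begin{prop}\label{codim}
Let $g$ be sufficiently large in terms of $\epsilon$, and let $(A,L)\in U_T$ have degree $d\leq(e-\epsilon)^g$. Let $D\equiv cL$ be effective, with $(t+1)c<t+2$. If the non-klt locus of $(A,D)$ is non-empty, then it has codimension at most $j$.
\end{prop}

One would like to compare the colength of $\cJ(tD)$ at a point with $h^0(L^t)$. But $tD$ may be non-klt along subvarieties of small codimension, and then the comparison gives nothing. We remove these subvarieties by integrating along $j$ directions. The construction is a form of Viehweg's fiber product trick, and is an algebraic analogue of Berndtsson's fiberwise Bergman kernels.

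\begin{proof}
Assume that the non-klt locus $Z$ is non-empty of codimension $>j$. Put $g'=g-j$. Fix a subspace $W\subset T_0A$ of dimension $j$, with quotient map $\pi:T_0A\to\mathbb C^{g'}$. We use the exponential map to identify the germ $(A,0)$ with $(T_0A,0)$.

\medskip\noindent\emph{Step 1. Choice of a cylinder.}
Let $E$ be a divisor over $A$ with $\ord_ED\geq a_E$. Its center $Z_0$ has dimension $<g'$. After a translation, $0$ is a general point of $Z_0$. By the constant rank theorem, there is a local coordinate $\varphi$ on $(\mathbb C^{g'},0)$ such that $\varphi\circ\pi$ vanishes on the germ of $Z_0$.

Let $\cC_0$ be the cylinder (\ref{divisorial}) for some $q>tg$. For $\rho\geq1$, choose inductively an irreducible component $\cC_\rho$ of $\{\gamma\in\cC_{\rho-1}\mid\ord_\gamma\fm_0\geq\rho\}$ containing the constant arc at $0$. Each step imposes $g$ equations, so
$$\codim\cC_\rho\leq\codim\cC_0+g\rho\leq\ord_{\cC_\rho}D+g\rho.$$
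Let $a_\rho$ be the codimension of the cylinder $\overline{\pi(\cC_\rho)}$ in the arc space of $\mathbb C^{g'}$. The sequence $a_\rho$ is non-decreasing, and $a_\rho\leq\codim\cC_0+g\rho$. Moreover $a_1\geq q>tg$, since $\varphi$ has order at least $q$ along $\pi(\cC_1)$.

Take the smallest $\rho$ with $a_\rho\leq tg\rho$. Then $\rho\geq2$ and $a_\rho\geq a_{\rho-1}>tg\rho/2$. With $\cC=\cC_\rho$, $a=a_\rho$ and $b=\codim\cC$, we have
\begin{equation}\label{cyl}
\ord_{\cC}D\geq b-g\rho,\qquad\ord_{\cC}\fm_0\geq\rho,\qquad\frac at\leq g\rho\leq\frac{2a}t.
\end{equation}

\medskip\noindent\emph{Step 2. Auxiliary ideals.}
Let $\cC$ be the inverse image of $C\subset J_N(A)$, with $N\geq1$. Choose a smooth affine locally closed subvariety $S\subset A$ of dimension $j$ through $0$, whose $N$-jets at $0$ are those of $W$. It is cut out near $0$ by regular functions congruent to the components of $\pi$ modulo $\fm_0^{N+1}$.

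Let $\mu_i:A\times S^m\to A$ be the map $(y,w_1,\ldots,w_m)\mapsto y+w_i$, and put
$$D_m=\sum_{i=1}^m\mu_i^*D,\qquad\fb_m=\cJ(D_m)\cdot\cO_{A\times\{0\}}\subset\cO_A .$$
The ideal $\fb_m$ is trivial away from $D$. By Nadel vanishing over the affine base $S^m$, the sheaf $\cJ(D_m)\otimes L^i$ has no higher cohomology for $i>mc$. Castelnuovo--Mumford regularity with respect to $L^3$ then shows that
\begin{equation}\label{gg}
\fb_m\otimes L^{\lfloor mc\rfloor+3g+1}\text{ is globally generated.}
\end{equation}

We claim that
\begin{equation}\label{ordb}
\ord_{\cC}\fb_m\geq m(a-g\rho)-b.
\end{equation}
Consider the fiber product of $m+1$ copies of $C$ over $J_N(\mathbb C^{g'})$. By generic smoothness of $C\to\overline{\pi(C)}$, it has a unique component containing the diagonal. The map
$$(\gamma_0,\ldots,\gamma_m)\mapsto(\gamma_0,\gamma_1-\gamma_0,\ldots,\gamma_m-\gamma_0)$$
identifies this component with a closed subset of $J_N(A\times S^m)$. Its codimension is $b+m(b-a)$, because a general fiber of $\pi|_C$ has dimension $(N+1)j-(b-a)$. Let $\widetilde\cC$ be the corresponding cylinder. Each $\mu_i$ maps $\widetilde\cC$ into $\cC$, so $\ord_{\widetilde\cC}D_m\geq m(b-g\rho)$. By (\ref{order}), the ideal $\cJ(D_m)$ has order at least $m(a-g\rho)-b$ along every arc of $\widetilde\cC$. These include the arcs $(\gamma,0,\ldots,0)$ with $\gamma\in\cC$, and (\ref{ordb}) follows.

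Now fix $m$ very large and define a subscheme $X$ by
$$\cI_X=\cJ\big(D\cdot\fb_m^{t/m}\big).$$
By (\ref{gg}) and Nadel vanishing, $L^T\otimes\cI_X$ is IT$^0$. By (\ref{order}), (\ref{cyl}) and (\ref{ordb}),
\begin{equation}\label{ordX}
\ord_{\cC}\cI_X\geq ta-(t+1)g\rho-\frac{tb}m\geq(t-3)a.
\end{equation}

\medskip\noindent\emph{Step 3. We have $\dim X\leq\delta g$.}
Otherwise, let $Y$ be a component of $X_{\mathrm{red}}$ of maximal dimension, and let $k$ be its codimension. Lemma \ref{growth} gives $z(Y)\leq T^k$. By Lemma \ref{open}(1) and Corollary \ref{gap}, the class of $Y$ is a positive multiple of $L^k$, and $k\leq j$. In particular $Y\not\subset Z$.

Choose a non-zero constant holomorphic $(g-k)$-form $\alpha$ divisible by the pull-back of the volume form of $\mathbb C^{g'}$. Then $\int_Y\alpha\wedge\bar\alpha\neq0$, so $T_yY+W=T_0A$ for general $y\in Y$. Thus the addition map $Y\times S\to A$ is smooth at $(y,0)$, and the pull-back of $D$ is klt there. By generic restriction, its restriction to $\{y\}\times S$ is klt at $0$ for general $y$. It follows that the restriction of $D_m$ to $\{y\}\times S^m$ is klt at the origin. By the restriction theorem, $\cJ(D_m)$ is trivial at $(y,0)$. So $\fb_m$ is trivial at $y$, and hence so is $\cI_X$. This contradicts $y\in X$.

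\medskip\noindent\emph{Step 4. Counting sections.}
Let $\fa\subset\widehat\cO_{A,0}$ be the ideal of functions of order at least $(t-3)a$ along $\cC$. Its intersection with the subring $\widehat\cO_{\mathbb C^{g'},0}$ has order at least $(t-3)a$ along a cylinder of codimension $a$, so has log canonical threshold at most $1/(t-3)$. By (\ref{colength}),
$$\dim\widehat\cO_{A,0}/\fa\geq(t-3)^{g'}\frac{(g')^{g'}}{g'!}.$$

By (\ref{cyl}) and (\ref{ordX}), the ideal $\fa$ contains both $\fm_0^{t^2g}$ and $\cI_X$. The Seshadri constant of $L^x$ exceeds $t^2g+g$, so $L^x$ separates $t^2g$-jets \cite[Theorem 5.1.17]{Laz}. Hence $H^0(X,L^x)$ surjects onto $\widehat\cO_{A,0}/\fa$. By Lemma \ref{growth} and Step 3,
$$(t-3)^{g'}\frac{(g')^{g'}}{g'!}\leq d\sum_{i\leq\delta g}\binom giT^{g-i}(x-T)^i\leq(e-\epsilon)^g(t+3)^gx^{\delta g}.$$
As $j$ is fixed, the $g$-th root of the left-hand side tends to $e(t-3)$. This contradicts (\ref{constants}) for large $g$.
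\end{proof}

\section{General polarized abelian varieties with $\deg L\leq(e-\epsilon)^{\dim A}$}
We now prove Theorem \ref{main}. We keep the constants of Section \ref{large} and take $(A,L)\in U_T$, with $g$ large in terms of $\epsilon$. In particular we assume that $3^{g-2j}>e^g$, which forces $l_{2j}\leq2$, and that $2j(j+1)/(g-j)<\frac1{20}$.

Let $D\equiv L$ be effective with $c=\lct(A,D)\leq1$. Let $Z$ be a minimal log canonical center of $(A,cD)$, of dimension $n$ and codimension $k$. Proposition \ref{codim}, applied to the divisor $D'$ of Theorem \ref{center}, gives $k\leq j$. By Nadel vanishing $L^2\otimes\cI_Z$ is IT$^0$, so $z(Z)\leq2^k$ by Lemma \ref{growth}. Thus parts (1) and (2) of Lemma \ref{open} apply to $Z$. Put
$$w=2^kz(Z),\qquad\kappa=\kappa(Z)\leq c.$$
By (\ref{integral}),
\begin{equation}\label{divisible}
w\text{ is a positive multiple of the integer }\frac{2^k}{l_1\cdots l_k}.
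\end{equation}
On the other hand, (\ref{UB}) reads
\begin{equation}\label{w}
w\leq\Big(\frac{k+1}k\,\kappa+\frac{2(k+1)}n\Big)^k.
\end{equation}
Since $\kappa\leq1$, the right-hand side is less than $e^{1+1/20}<3$. Hence $w\in\{1,2\}$.

\subsection{The proof of (A)}
Suppose that $D$ is a boundary and that $c<1$. Then $k\geq2$ and $\kappa<1$. By (\ref{RR}) and Lemma \ref{open}(2),
$$\ch_{k+1}(\cO_Z)=-\frac{(k+1)\kappa w}{2^{k+1}}\cdot\frac{L^{k+1}}{(k+1)!}.$$
Chern characters on a torus are integral cohomology classes, by the K\"unneth formula in topological $K$-theory. As $l_{k+1}\leq2$, it follows from (\ref{integral}) that $(k+1)\kappa w\in\mathbb Z$.

If $w=2$, then $\kappa<1$ improves to $\kappa\leq\frac{2k+1}{2k+2}$. Now (\ref{w}) gives $w<e^{1/2+1/20}<2$, which is absurd.

If $w=1$, then $l_1=2$ by (\ref{divisible}), so $l_1=\cdots=l_{2k}=2$. By (\ref{restrict}), the pair $(k,2^{-k})$ occurs in type $(2,\ldots,2)$ in dimension $2k$. In other words, every principally polarized abelian variety of dimension $2k\geq4$ carries an effective cycle of class $\Theta^k/k!$. But Debarre \cite{D} proved that the closure of the Jacobian locus is an irreducible component of the locus where such a cycle exists, and Jacobians are not dense in dimension $\geq4$ (see also \cite{EGS}). This contradiction proves (A).\qed

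\subsection{The proof of (B)}
Assume that $l_2=1$ and that $(A,D)$ is not klt. If $k\geq2$, then $4$ divides $w$ by (\ref{divisible}), which is impossible. So $Z$ is a component of $D$, with coefficient $1/c\geq1$. Its class is a positive integral multiple of $L$ by (\ref{integral}). Hence $c=1$ and $D=Z$, which is normal with rational singularities by Theorem \ref{center}.

Now let $p=l_2>1$. By rescaling a symplectic basis of the period lattice, we get isogenies
$$A\xrightarrow{\ f\ }A'\xleftarrow{\ h\ }A''$$
and a polarization $L'$ of type $(1,p,\ldots,p)$ on $A'$, such that $f^*L'\equiv L$, $\deg h=p$, and $h^*L'\equiv p\Theta$ for a theta divisor $\Theta$ on $A''$. The divisor $\sum_{a\in\ker h}(\Theta+a)$ is non-normal, because its summands meet. It descends to a non-normal divisor of class $L'$. The pull-back of this divisor to $A$ is non-normal, and a suitable translate of it lies in $|L|$.\qed

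\medskip
When $l_1=1$, every member of $|L|$ is prime, by Lemma \ref{open}(1) and (\ref{integral}). So Corollary \ref{exact} follows from the case $\epsilon=\frac12$.

\begin{rema}\label{sharp}
If $d>g^g/g!$, in particular if $d\geq e^g$, then $L^g>g^g$. A dimension count gives an effective $D\sim_{\mathbb Q}L$ with multiplicity $>g$ at the origin, so $(A,D)$ is not log canonical. If $l_1=1$ and $(A,L)$ is very general, then $L$ generates the N\'eron--Severi group, so $D$ is a boundary. Thus (A) and the first assertion of (B) fail for the type $(1,\ldots,1,d)$. We leave open the range $(e-\epsilon)^g<d\leq g^g/g!$.
\end{rema}

\begin{rema}\label{hyperelliptic}
Let $(A,\Theta)$ be the Jacobian of a very general hyperelliptic curve of genus $g\geq2$, with involution $\iota$, and let $p\neq\iota p$ be a point of the curve. By Weil's description of the intersections $\Theta\cap\Theta_{p-q}$, the intersection $\Theta\cap\Theta_{p-\iota p}$ is twice a translate of $W_{g-2}$. So the boundary $\Theta+\Theta_{p-\iota p}$, of degree $2^g$, is not log canonical, although $A$ is simple.
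\end{rema}

\end{document}
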